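\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\N}{{\mathds N}}
\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\ind}{{\mathds 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Empirical Process of Random Walk in Block-Averaged Scenery]{A Short Proof of the Limit Theorem for the Sequential Empirical Process of a Random Walk in Random Scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_n=\xi_{S_n}$, where the scenery $(\xi_x)_{x\in\Z}$ is iid and the random walk $(S_n)_{n\in\N}$ is attracted to a stable law of index $\alpha\in(1,2]$. Wendler proved that the sequential empirical process of $(Y_n)_{n\in\N}$ converges weakly to the integral of a stable local time against a Kiefer-M\"uller process. We give a short proof of this theorem. One second moment estimate shows that the scenery can be replaced by its averages over spatial blocks, uniformly in both parameters. For the averaged scenery, convergence follows from Donsker's theorem by continuous mapping. No higher moments, no limit theorem for occupation times and no tightness criterion are used.
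\end{abstract}

\maketitle

\section{Introduction}

Given random variables $(Y_n)_{n\in\N}$ that are uniformly distributed on $[0,1]$, their sequential empirical process is
\begin{equation}\label{Wn}
W_n(s,t)=\sum_{i=1}^{[ns]}\left(\ind_{\{Y_i\leq t\}}-t\right),\qquad s,t\in[0,1],
\end{equation}
where $[x]$ is the largest integer not exceeding $x$. Under independence, $n^{-1/2}W_n(1,\cdot)$ tends to a Brownian bridge (Donsker \cite{dons}), and $n^{-1/2}W_n$ tends to the Kiefer-M\"uller process (M\"uller \cite{mull}).

A random walk in random scenery is the strongly dependent sequence $Y_n=\xi_{S_n}$ obtained by reading an iid family $(\xi_x)_{x\in\Z}$ along a random walk. The limit theory of its partial sums goes back to Kesten and Spitzer \cite{kest} and Borodin \cite{boro}. Wendler \cite{wend} found the limit of $W_n$ for walks attracted to a stable law of index $\alpha>1$. His proof has three parts. The first is a joint limit theorem for the sums of products of occupation times, built on several lemmas of \cite{kest}. The second is an expansion of conditional characteristic functions. The third is a proof of tightness, which combines fourth moment bounds for occupation times from \cite{guil}, a discretization in $t$, and the criterion of Bickel and Wichura \cite{bick}. Guillotin-Plantard, P\`ene and Wendler \cite{gpw} followed the same scheme for transient and borderline recurrent walks.

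In this paper, these three parts are replaced by one estimate and one application of the continuous mapping theorem. We cut $\Z$ into blocks of length about $\eps n^{1/\alpha}$ and average the indicators in \eqref{Wn} over each block. The averaged process is a continuous function of the rescaled walk and of the ordinary empirical processes of the blocks, so it converges. The averaging error is, given the walk, a weighted empirical process of independent variables. Doob's inequality bounds its supremum over $t$ by the $\ell^2$-norm of the weights, Parseval's identity bounds this norm, and a dyadic decomposition handles the supremum over $s$.

The ingredients have earlier sources. Occupation times are grouped into spatial blocks in \cite{kest} and in \cite[Lemma 3.1]{wend}, and our Lemma \ref{lem1} is a summed relative of \cite[Lemma 3]{kest}. Closest in spirit is the work of Dombry and Guillotin-Plantard \cite{domb}, who treat walk and scenery separately and obtain the finite dimensional distributions of the partial sums from $L^p$-convergence of local times. Smoothing of the scenery is used for large deviations by Gantert, K\"onig and Shi \cite{gant}. The martingale in Lemma \ref{lem2} is classical (see \cite{shor}), as is the dyadic argument (see \cite{mori}). Proving an empirical process limit theorem by approximation instead of tightness is the method of Dehling, Durieu and Voln\'y \cite{dehl}. Our contribution is the uniform bound of Proposition \ref{prop1} and the observation that, together with the classical invariance principles, it gives the whole theorem.

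\section{Main Results}

Throughout, $(\xi_x)_{x\in\Z}$ are iid and uniform on $[0,1]$, and $(X_i)_{i\in\N}$ are iid, integer valued and independent of the scenery. We put $S_0=0$, $S_n=X_1+\dots+X_n$, and define $W_n$ by \eqref{Wn} with $Y_i=\xi_{S_i}$. The law of $X_1$ lies in the normal domain of attraction of an $\alpha$-stable law with $1<\alpha\leq2$, in the sense that $n^{-1/\alpha}S_n$ converges in distribution to this (nondegenerate) law. By Skorokhod's invariance principle \cite{skor},
\begin{equation}\label{walk}
\big(n^{-\frac1\alpha}S_{[nu]}\big)_{u\in[0,1]}\Rightarrow (S^\star_u)_{u\in[0,1]}\qquad\text{in }D[0,1],
\end{equation}
where $S^\star$ is an $\alpha$-stable L\'evy process. It has a continuous local time $L$ (see \cite{geto}): for each $s$, the function $L_s$ is continuous, has compact support, and satisfies
\begin{equation}\label{occ}
\int_0^s\ind_A(S^\star_u)\,du=\int_AL_s(x)\,dx\qquad\text{for all Borel sets }A\subset\R.
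\end{equation}
Let $(K(x,t))_{x\in\R,t\in[0,1]}$ be a two-sided Kiefer-M\"uller process independent of $S^\star$. Thus $(K(x,t))_{x\geq0}$ and $(K(-x,t))_{x\geq0}$ are independent, continuous, centered Gaussian fields, each with covariance $\min\{x,x'\}(\min\{t,t'\}-tt')$. The limit process is
\begin{equation}
W(s,t)=\int_\R L_s(x)\,dK(x,t),\qquad s,t\in[0,1].
\end{equation}
Finally, let $q$ be the greatest common divisor of the support of $X_1$.

\begin{theo}[Wendler \cite{wend}]\label{theo1}
Under these assumptions,
\begin{equation}
n^{-1+\frac1{2\alpha}}W_n\Rightarrow\sqrt q\,W\qquad\text{in }D([0,1]^2).
\end{equation}
\end{theo}

The statement in \cite{wend} has no factor $\sqrt q$, so it tacitly takes $q=1$, an assumption made explicit in \cite{gpw}. The factor is needed in general: doubling all steps leaves the law of $W_n$ unchanged, but divides $W$ by $\sqrt2$ in distribution.

We now describe the approximation. Write $\zeta_x(t)=\ind_{\{\xi_x\leq t\}}-t$. For $m\in\N$, partition $\Z$ into the blocks $B_j=\{jm,\ldots,jm+m-1\}$, $j\in\Z$. For any function of $x\in\Z$, a bar denotes its average over the block containing $x$. In particular, we set
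\begin{equation}
\bar\zeta_x(t)=\frac1m\sum_{y\in B_{[x/m]}}\zeta_y(t),\qquad \bar W_{n,m}(s,t)=\sum_{i=1}^{[ns]}\bar\zeta_{S_i}(t).
\end{equation}
We write $\|\cdot\|_\infty$ for the supremum norm, $C$ for constants depending only on the law of $X_1$, and
\begin{equation}
\delta=\frac{\alpha-1}{2}\in\Big(0,\frac12\Big].
\end{equation}

\begin{prop}\label{prop1}
If $q=1$, then for all $n,m\in\N$
\begin{equation}
n^{-1+\frac1{2\alpha}}\,E\big\|W_n-\bar W_{n,m}\big\|_\infty\leq C\big(mn^{-\frac1\alpha}\big)^{\frac\delta2}.
\end{equation}
\end{prop}

Apart from \eqref{walk}, \eqref{occ} and textbook tools, we rely on the following three facts. None of them concerns random walks.

\begin{itemize}
\item[(A)] As $m\to\infty$, the process $m^{-1/2}\sum_{x=1}^m\zeta_x$ converges weakly in $D[0,1]$ to a Brownian bridge (Donsker \cite{dons}; see \cite[Section 14]{bill}).
\item[(B)] The Skorokhod topology of $D([0,1]^2)$ is induced by a complete separable metric $\rho$ with $\rho(f,g)\leq\|f-g\|_\infty$, and its Borel $\sigma$-field is generated by the evaluations (see \cite{neuh,bick}).
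\item[(C)] Let $Z_n$, $Z_n^{(k)}$, $Z^{(k)}$ be random elements of a complete separable metric space with metric $\rho$. Suppose that $Z_n^{(k)}\Rightarrow Z^{(k)}$ as $n\to\infty$ for every $k$, and that $\lim_k\limsup_nP(\rho(Z_n,Z_n^{(k)})\geq\eta)=0$ for every $\eta>0$. Then there is a random element $Z$ with $Z_n\Rightarrow Z$ and $Z^{(k)}\Rightarrow Z$ \cite[Theorem 2]{dehl}.
\end{itemize}
Fact (C) is a consequence of the triangle inequality for the Prokhorov metric and of the completeness of that metric.

\section{Lemmas on occupation times and on the scenery}

For a finite set $J\subset\N$ of times, let $N_J(x)=\sum_{k\in J}\ind_{\{S_k=x\}}$. The first lemma says that these occupation times are close to their block averages. What matters is that the exponent of $m$ is positive and the exponent of $r$ exceeds $1$.

\begin{lem}\label{lem1}
If $q=1$ and $J$ consists of $r$ consecutive integers, then
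\begin{equation}
E\sum_{x\in\Z}\big(N_J(x)-\bar N_J(x)\big)^2\leq Cm^\delta r^{1+\frac\delta\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi(\theta)=Ee^{i\theta X_1}$. We first recall why
\begin{equation}\label{phi}
|1-\varphi(\theta)|\geq|\theta|^\alpha/C\qquad\text{for }|\theta|\leq\pi.
\end{equation}
Let $\theta\downarrow0$ and $k=[\theta^{-\alpha}]$. Then $\theta k^{1/\alpha}\to1$, so $\theta S_k\Rightarrow S_1^\star$ and
\[
\theta^{-\alpha}|1-\varphi(\theta)|\geq k|1-\varphi(\theta)|\geq|1-\varphi(\theta)^k|\longrightarrow\big|1-Ee^{iS_1^\star}\big|>0.
\]
Moreover, $|1-\varphi|$ is even and continuous, and it has no zero in $(0,\pi]$ because $q=1$. This gives \eqref{phi}.

Expanding the square and summing a geometric series, we get for $0<|\theta|\leq\pi$
\[
E\Big|\sum_{k\in J}e^{i\theta S_k}\Big|^2=2\operatorname{Re}\sum_{k\in J}\ \sum_{l\in J,\,l\geq k}\varphi(\theta)^{l-k}-r\leq\frac{4r}{|1-\varphi(\theta)|}\leq Cr|\theta|^{-\alpha}.
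\]
The left side is also at most $r^2$. For $h\in\N$, Parseval's identity, the bound $|1-e^{ih\theta}|^2\leq4|h\theta|^\delta$ and the substitution $v=r^{1/\alpha}\theta$ now yield
\begin{align*}
E\sum_{x\in\Z}\big(N_J(x+h)-N_J(x)\big)^2&=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{ih\theta}|^2\,E\Big|\sum_{k\in J}e^{i\theta S_k}\Big|^2d\theta\\
&\leq Ch^\delta r^{2-\frac{1+\delta}\alpha}\int_\R|v|^\delta\min\{1,|v|^{-\alpha}\}\,dv.
\end{align*}
Since $\alpha=1+2\delta$, the last integral is finite and the exponent of $r$ equals $1+\delta/\alpha$. The lemma follows, because the usual identity for a sample variance, applied in each block, gives
\begin{align*}
\sum_{x\in\Z}\big(N_J(x)-\bar N_J(x)\big)^2&=\frac1m\sum_{j\in\Z}\ \sum_{x,y\in B_j,\,x<y}\big(N_J(y)-N_J(x)\big)^2\\
&\leq\frac1m\sum_{h=1}^{m-1}\sum_{x\in\Z}\big(N_J(x+h)-N_J(x)\big)^2.\qedhere
\end{align*}
\end{proof}

The second lemma says that taking the supremum over $t$ costs only a constant.

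\begin{lem}\label{lem2}
For real numbers $(a_x)_{x\in\Z}$, of which only finitely many are nonzero,
\begin{equation}
E\Big\|\sum_{x\in\Z}a_x\zeta_x\Big\|_\infty^2\leq8\sum_{x\in\Z}a_x^2.
\end{equation}
\end{lem}

\begin{proof}
Put $G=\sum_xa_x\zeta_x$. The processes $\zeta_x(t)/(1-t)=1-\ind_{\{\xi_x>t\}}/(1-t)$ are independent right-continuous martingales in $t\in[0,\frac12]$, with mean $0$ and with variance $1$ at $t=\frac12$. Hence $M(t)=G(t)/(1-t)$ is a martingale, and Doob's inequality gives
\[
E\sup_{t\leq1/2}G(t)^2\leq E\sup_{t\leq1/2}M(t)^2\leq4EM(\tfrac12)^2=4\sum_xa_x^2.
\]
Replacing every $\xi_x$ by $1-\xi_x$ turns $G(t)$ into $-G((1-t)-)$. As $G$ is right-continuous and $G(1)=0$, the same bound holds for the supremum over $t\geq\frac12$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Proposition \ref{prop1}]
For a set $J$ of $r$ consecutive times, let
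\[
R_J=\sum_{i\in J}\big(\zeta_{S_i}-\bar\zeta_{S_i}\big)=\sum_{x\in\Z}N_J(x)\big(\zeta_x-\bar\zeta_x\big)=\sum_{x\in\Z}\big(N_J(x)-\bar N_J(x)\big)\zeta_x.
\]
The last equality holds because block averaging is a symmetric operator. Apply Lemma \ref{lem2} conditionally on the walk, and then Lemma \ref{lem1}. This gives
\begin{equation}\label{RJ}
E\|R_J\|_\infty^2\leq Cm^\delta r^{1+\frac\delta\alpha}.
\end{equation}
For $p\geq0$ with $2^p\leq n$, let $\mathcal J_p$ be the family of those sets $\{l2^p+1,\ldots,(l+1)2^p\}$, $l\geq0$, which lie in $\{1,\ldots,n\}$. It has at most $n2^{-p}$ members. By the binary expansion of $[ns]$, the set $\{1,\ldots,[ns]\}$ is a disjoint union of such sets, with at most one from each $\mathcal J_p$. Therefore, by Jensen's inequality and \eqref{RJ},
\begin{align*}
E\big\|W_n-\bar W_{n,m}\big\|_\infty&\leq\sum_{p:\,2^p\leq n}E\max_{J\in\mathcal J_p}\|R_J\|_\infty\leq\sum_{p:\,2^p\leq n}\Big(\sum_{J\in\mathcal J_p}E\|R_J\|_\infty^2\Big)^{\frac12}\\
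&\leq C\sum_{p:\,2^p\leq n}\big(nm^\delta2^{\frac{p\delta}\alpha}\big)^{\frac12}\leq Cm^{\frac\delta2}n^{\frac12+\frac\delta{2\alpha}}.
\end{align*}
This is the claim, since $\frac12+\frac\delta{2\alpha}=1-\frac1{2\alpha}-\frac\delta{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
We may assume that $q=1$. Indeed, the walk $S_n/q$ in the scenery $(\xi_{qx})_{x\in\Z}$ produces the same process $W_n$, and the local time of $S^\star/q$ is $qL_s(qx)$. Given $S^\star$, the process $W$ is centered Gaussian with covariance $(\min\{t,t'\}-tt')\int L_s(x)L_{s'}(x)\,dx$, and this change of local time multiplies the covariance by $q$.

\emph{Step 1: Convergence of the averaged process.} Fix $\eps>0$ and take $m=m_n=[\eps n^{1/\alpha}]+1$. Define
\[
w_n(u)=\frac{S_{[nu]}}{m},\qquad U_{n,j}=\frac1{\sqrt m}\sum_{x\in B_j}\zeta_x,\qquad \beta_j=\frac{K((j+1)\eps,\cdot)-K(j\eps,\cdot)}{\sqrt\eps}.
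\]
The $\beta_j$, $j\in\Z$, are independent Brownian bridges, independent of $S^\star$. For each $n$, the processes $w_n$ and $U_{n,j}$, $j\in\Z$, are independent as well. So \eqref{walk} and (A) imply
\begin{equation}\label{joint}
\big(w_n,(U_{n,j})_{j\in\Z}\big)\Rightarrow\big(S^\star/\eps,(\beta_j)_{j\in\Z}\big)
\end{equation}
in the product space $D[0,1]\times D[0,1]^\Z$. Consider the measurable map $\Phi$ from this space to $D([0,1]^2)$ given by
\[
\Phi(w,g)(s,t)=\int_0^sg_{[w(u)]}(t)\,du.
\]
It is continuous at every $(w,g)$ for which all $g_j$ are continuous and $w(u)\notin\Z$ for almost every $u$. To see this, let $(w',g')$ tend to $(w,g)$ along a sequence. The paths $w'$ are uniformly bounded, so only finitely many indices $j$ are involved, and $g'_j\to g_j$ uniformly for each of them. Also $w'(u)\to w(u)$ at the continuity points of $w$, so for almost every $u$ we eventually have $[w'(u)]=[w(u)]$. By dominated convergence,
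\[
\|\Phi(w',g')-\Phi(w,g)\|_\infty\leq\int_0^1\big\|g'_{[w'(u)]}-g_{[w(u)]}\big\|_\infty du\longrightarrow0.
\]
By \eqref{occ}, the limit in \eqref{joint} is almost surely such a continuity point.

Now $nm^{-1/2}\Phi(w_n,U_n)(s,t)=\int_0^{ns}\bar\zeta_{S_{[v]}}(t)\,dv$, and this differs from $\bar W_{n,m}(s,t)$ by at most $2$, because $|\bar\zeta_x|\leq1$. Since $n^{1/\alpha}/m_n\to1/\eps$, the continuous mapping theorem gives
\begin{equation}\label{conv}
n^{-1+\frac1{2\alpha}}\bar W_{n,m_n}\Rightarrow W^\eps:=\eps^{-\frac12}\Phi(S^\star/\eps,\beta)\qquad\text{in }D([0,1]^2).
\end{equation}
The process $W^\eps$ has continuous paths. Let $L_s^\eps$ be the step function obtained by averaging $L_s$ over each interval $[j\eps,(j+1)\eps)$. Then by \eqref{occ}
\begin{equation}\label{Weps}
W^\eps(s,t)=\sum_{j\in\Z}\frac{\beta_j(t)}{\sqrt\eps}\int_{j\eps}^{(j+1)\eps}L_s(x)\,dx=\int_\R L_s^\eps(x)\,dK(x,t).
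\end{equation}

\emph{Step 2: Removing the averaging.} Proposition \ref{prop1} shows that
\[
\limsup_{n\to\infty}\,n^{-1+\frac1{2\alpha}}E\big\|W_n-\bar W_{n,m_n}\big\|_\infty\leq C\eps^{\frac\delta2}.
\]
By Markov's inequality, \eqref{conv} and (B), we can apply (C) along $\eps=1/k$. Hence there is a random element $Z$ of $D([0,1]^2)$ with
\[
n^{-1+\frac1{2\alpha}}W_n\Rightarrow Z\quad(n\to\infty)\qquad\text{and}\qquad W^{1/k}\Rightarrow Z\quad(k\to\infty).
\]
The continuous functions form a closed subset of $D([0,1]^2)$, so $Z$ has continuous paths by the portmanteau theorem. Its finite dimensional distributions are therefore the limits of those of $W^{1/k}$. On the other hand, \eqref{Weps} and the It\^o isometry give
\[
E\Big(\big(W^\eps(s,t)-W(s,t)\big)^2\,\Big|\,S^\star\Big)=t(1-t)\int_\R\big(L_s^\eps(x)-L_s(x)\big)^2dx\xrightarrow{\eps\to0}0
\]
almost surely, as $L_s$ is continuous with compact support. So $W^\eps(s,t)\to W(s,t)$ in probability for all $s,t$, and $Z$ has the finite dimensional distributions of $W$. Thus $W$ has a continuous modification, whose law is that of $Z$, and the theorem is proved.
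\end{proof}

\end{document}
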